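\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\def\E{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\bA{\overline{\mathcal{A}}}
\def\tL{\widetilde{\mathcal{L}}}
\def\Emb{\mathrm{Emb}}
\def\Conf{\mathrm{Conf}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Spaces of split links in the 3-sphere and in 3-space, and their cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a recursive description of the homotopy type of the space of any split link in $S^3$ or $\R^3$. For framed links in $S^3$ modulo rotations, and for framed or unframed links in $\R^3$, we deduce closed formulas for the integral homology and the stable homotopy type in terms of the spaces of the irreducible summands. For framed links in $\R^3$ we also give a presentation of the integral cohomology ring. This extends the recursion of Havens and Koytcheff from irreducible links to all links. For parametrized links, it supplies the homology calculation proposed by Boyd and Bregman.
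\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the space of all links isotopic to a given split link. Havens and Koytcheff \cite{HK} determined the homotopy type of the space of an irreducible framed link in $S^3$. They obtained partial information about split links and proposed a fuller study. The difficulty is that the summands of a split link can travel through one another's complements. In a family of split links, there need not be any continuous choice of disjoint balls around the summands.

We show that every family can nevertheless be deformed so that in each member \emph{some} summand is small. This gives a recursion on the number of summands, and in homology the recursion can be solved completely.

\subsection{Context: previous results on spaces of split links}
Let $\tL_F$ be the component of a framed link $F$ in the space of framed links in $S^3$, and let $C_F$ be the complement of $F$. Write $F=F_1\sqcup\dots\sqcup F_k$ with each summand $F_i$ irreducible, that is, not split.

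\begin{itemize}
\item For $k=1$, Havens and Koytcheff compute $\tL_F/SO_4$ recursively from the JSJ decomposition of $C_F$ \cite[Theorem 1.1(A)]{HK}, extending results of Hatcher and Budney on knots. For $k=2$ they describe it as an explicit fiber bundle \cite[Proposition 7.2]{HK}. For general $k$, their Theorem 1.1(B) exhibits it as the base of a fibration whose fiber is left undetermined, and shows that $\tL_F/SO_4\to\prod_i\tL_{F_i}/SO_4$ is onto on $\pi_1$.
\item Boyd and Bregman \cite{BB} compute the fundamental group of the space of any unparametrized split link in terms of its summands. They list the homology as a direction for future work.
\item Boyd, Bregman, and Steinebrunner prove that $B\mathrm{Diff}(M;\partial M)$ is homotopy finite for compact connected orientable 3-manifolds with nonempty boundary \cite{BBS1}. More recently \cite{BBS2}, they map it to the product of the corresponding spaces for the irreducible summands of $M$. They describe the fiber as a homotopy colimit over a category of graphs, which gives a spectral sequence for its cohomology. These results apply to $\tL_F/SO_4\simeq B\mathrm{Diff}(C_F;\partial C_F)$. The complete calculation carried out there is the rational one for $M=(S^1\x S^2)^{\#2}$.
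\item On the algebraic side, Jensen, McCammond, and Meier \cite{JMM} compute the cohomology ring of the pure motion group of the unlink. Griffin \cite{Gr} computes the homology of the Fouxe-Rabinovitch group of any free product. Spaces of split links are not aspherical, so group homology does not give their homology. Kupers \cite{Ku} proves homological stability for the spaces of unparametrized unlinks.
\end{itemize}

\subsection{Main results}
Our links are parametrized and their components are labeled. Let $K=\{1,\dots,k\}$. Let $m_i$ be the number of components of the $i$-th summand, and let $m=\sum_i m_i$. For $T\subset K$, let $F_T$ be the union of the summands indexed by $T$. We write $\E_L$ for the space of links in $\R^3$ isotopic to $L$, and $\Conf(A,M)$ for the space of injections of a finite set $A$ into $M$. As in \cite{HK}, $Z\rtimes Y$ denotes a bundle over $Y$ with fiber $Z$. Coefficients are integral unless stated otherwise.

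Let $U_i$ be the open set of links whose $i$-th summand is \emph{small}. Roughly, this means that it lies in a round ball which misses the other summands; see Definition \ref{D:small}. Put $U_A=\bigcap_{i\in A}U_i$.

\subsubsection*{\textbf{Spaces of framed links in the 3-sphere}}
Recording the summands of a link, together with the relative positions of their frames at their basepoints, defines a map
\[
\Psi:\tL_F/SO_4\to Y_F:=(SO_3)^{k-1}\x\prod_{i=1}^k\tL_{F_i}/SO_4 .
\]
Our Main Theorem strengthens \cite[Theorem 1.1(B)]{HK}.

\begin{theorem}\label{T:main}
Let $F$ be a framed link in $S^3$ with $k\geq2$ irreducible summands.

(A) The inclusion $U_1\cup\dots\cup U_k\hookrightarrow\tL_F$ is a weak homotopy equivalence, and
\[
\tL_F/SO_4\simeq\hocolim_{\varnothing\neq A\subset K}U_A/SO_4 .
\]
Each $U_A$ is built from spaces of links with fewer summands:
\[
U_A\simeq\left(\Conf(A,C_{F_{K-A}})\rtimes\tL_{F_{K-A}}\right)\x\prod_{i\in A}\E_{F_i}.
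\]

(B) The homotopy fiber $Z_F$ of $\Psi$ has free abelian homology, with Poincar\'e polynomial
\[
\boxed{Q_F(t)=\sum_n b_nt^n=\prod_{i=1}^k\bigl(1+m_it+(m_i-1)t^2\bigr)\prod_{j=2}^{k-1}\bigl(1+mt+(m-j)t^2\bigr).}
\]
The ring $H^*(\tL_F/SO_4)$ is a free $H^*(Y_F)$-module with $b_n$ generators in degree $n$, and
\[
\Sigma^\infty(\tL_F/SO_4)_+\simeq\bigvee_n\bigl(\Sigma^n\Sigma^\infty(Y_F)_+\bigr)^{\vee b_n}.
\]
In particular, $H_*(\tL_F/SO_4)\cong H_*(Y_F)\otimes H_*(Z_F)$.
\end{theorem}

Part (A) consists of Proposition \ref{P:UA} and Theorem \ref{T:cover}, and part (B) is Theorem \ref{T:sphere}. We have $\tL_{F_i}\cong SO_4\x\tL_{F_i}/SO_4$, and $\E_{F_i}$ is a bundle over $SO_3\x\tL_{F_i}/SO_4$ with fiber $C_{F_i}$. So the recursion in (A) ends at the spaces found in \cite[Theorem 1.1(A)]{HK}.

\subsubsection*{\textbf{Spaces of links in 3-space}}
The recursion also holds in $\R^3$ and for unframed links. In $\R^3$, each $U_A$ is a homotopy retract of the whole space. This is what lets us compute the homology for all $k$.

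\begin{theorem}\label{T:R3intro}
Let $L$ be a framed or unframed link in $\R^3$ with $m$ components and $k$ irreducible summands. The homotopy fiber $\cH_L$ of the restriction map $\E_L\to\prod_i\E_{L_i}$ has free abelian homology, with Poincar\'e polynomial
\[
\boxed{\prod_{j=1}^{k-1}\bigl(1+mt+(m-j)t^2\bigr).}
\]
The analogues of the freeness statement and the stable splitting in Theorem \ref{T:main}(B) hold. In particular, $H_*(\E_L)\cong H_*(\prod_i\E_{L_i})\otimes H_*(\cH_L)$.
\end{theorem}

This follows from Theorem \ref{T:R3} and Lemma \ref{L:cosph}. For framed links, Theorem \ref{T:ring} presents $H^*(\E_L)$ as an algebra over $H^*(\prod_i\E_{L_i})$. The generators come from Gauss maps and have degrees 1 and 2. Each relation involves at most three summands.

\subsubsection*{\textbf{Further remarks}}
We do not compute higher homotopy groups, and our homology formulas do not cover unframed links in $S^3$ or unparametrized links.

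Several techniques below are borrowed. The surgery in Lemma \ref{L:spheres} is the standard one for sphere complexes \cite{Ha95}; versions for actual spheres or disks, rather than isotopy classes, appear in \cite{Na,Ku,BB}. The passage to spheres that cut off one summand is modeled on Hatcher and Wahl \cite[Section 4.1]{HW}. Shrinking parts of a link inside separating spheres goes back at least to Brendle and Hatcher \cite{BH}. The idempotents in Section \ref{S:idem} are an instance of Eilenberg--Mac Lane cross effects. Finally, we recall that Griffin may have announced a homology calculation for configurations of unlinked circles. We know of no written account, and we claim no priority in that special case.

\subsection{Organization of the paper}
Section \ref{S:prelim} fixes notation and collects four general lemmas. In Section \ref{S:complexes} we show that the complex of balls isolating one summand is contractible, and in Section \ref{S:recursion} we deduce the recursion. Section \ref{S:R3} computes the homology and the cohomology ring in $\R^3$. Section \ref{S:S3} transfers the additive results to $S^3$, and Section \ref{S:table} tabulates examples.

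\section{Preliminaries}\label{S:prelim}
We define small summands in Section \ref{S:notation}. Section \ref{S:background} contains the homotopy theory that we need.

\subsection{Notation and basic definitions}\label{S:notation}
\begin{itemize}
\item An \emph{equivalence} of spaces means a weak homotopy equivalence.
\item The ambient manifold $N$ is $\R^3$ or the group $S^3$ of unit quaternions, with its usual metric. We identify each $T_xN$ with $\R^3$ by left translation. A \emph{ball} is a smoothly embedded closed 3-ball.
\item A \emph{framing} of a link is a nowhere zero section of its normal bundle, up to positive scaling. The resulting space of framed links is equivalent to the space of thickened links used in \cite{HK}, by an $SO_4$-equivariant map. The letter $L$ denotes a link that may be framed or unframed, and $F$ denotes a framed link.
\item $\Emb_L(N)$ is the component of $L=L_1\sqcup\dots\sqcup L_k$ in the space of links in $N$, with the $C^\infty$ topology. Thus $\E_L=\Emb_L(\R^3)$ and $\tL_F=\Emb_F(S^3)$. For the empty link this space is a point. For $\ell\in\Emb_L(N)$ and $T\subset K$, we have sublinks $\ell_i$ and $\ell_T$.
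\item The letters $a,b$ index components, and $\ell^a:S^1\to N$ is the $a$-th component of $\ell$. We write $a\subset L_i$ if it belongs to the $i$-th summand. Fix a component $o_i\subset L_i$ for each $i$. The \emph{basepoint} of $\ell_i$ is $x_i=\ell^{o_i}(1)$.
\item $B_i$ is the smallest closed metric ball centered at $x_i$ that contains $\ell_i$. Its radius $r_i$ is a continuous function of $\ell$.
\end{itemize}
We use without comment that restriction maps between embedding spaces are fiber bundles \cite{Pa}, and Alexander's theorem that a smooth sphere in $\R^3$ bounds a ball. We also use the fact that split union is well defined, which follows from the disk theorem:
\begin{itemize}
\item[($\ast$)] Suppose that $\ell_{K-A}\in\Emb_{L_{K-A}}(N)$, and that links $\ell_i\in\Emb_{L_i}(N)$ for $i\in A$ lie in disjoint balls missing $\ell_{K-A}$. Then their union lies in $\Emb_L(N)$.
\end{itemize}

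\begin{definition}\label{D:small}
Let $k\geq 2$. The summand $\ell_i$ is \emph{small} in $\ell$ if for every $j\neq i$,
\[
\text{either}\quad B_i\cap B_j=\varnothing,\qquad\text{or}\quad r_i<r_j\ \text{ and }\ B_i\cap\ell_j=\varnothing .
\]
Let $U_i\subset\Emb_L(N)$ be the open set where this holds. Let $U_A=\bigcap_{i\in A}U_i$, with $U_\varnothing=\Emb_L(N)$.
\end{definition}

On $U_i$, the set $B_i$ misses every other summand. In particular it is not all of $N$, so it is a ball. On $U_i\cap U_j$ the balls $B_i$ and $B_j$ are disjoint, since otherwise $r_i<r_j<r_i$.

For $t\in(0,1]$, let $h_t^A$ be the operation that applies $\exp_{x_i}(v)\mapsto\exp_{x_i}(tv)$ to $\ell_i$ for each $i\in A$. It fixes $x_i$ and multiplies $r_i$ by $t$. By the previous paragraph, it preserves $U_A$.

\subsection{Background on homotopy theory}\label{S:background}

\begin{lemma}[{\cite[Theorem A.3.1]{Lu}}]\label{L:cover}
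Let $\sigma\mapsto V_\sigma$ be an order-preserving map from a poset to the poset of open subsets of a space $X$. Suppose that $\{\sigma:x\in V_\sigma\}$ has contractible nerve for every $x\in X$. Then $\hocolim_\sigma V_\sigma\to X$ is an equivalence.
\end{lemma}

\begin{lemma}\label{L:link}
Let $Y$ be a full subcomplex of a simplicial complex $Z$. Suppose that $G_\beta:=Y\cap\mathrm{link}(\beta)$ is contractible for every simplex $\beta$ with no vertex in $Y$. Then $Y\hookrightarrow Z$ is an equivalence.
\end{lemma}
\begin{proof}
One obtains $Z$ from $Y$ by attaching the joins $\beta*G_\beta$ along $\partial\beta*G_\beta$, in order of increasing $\dim\beta$. Both joins are contractible.
\end{proof}

\begin{lemma}\label{L:shrink}
Let $h_t$ be a continuous action of the multiplicative monoid $(0,1]$ on a space $Z$. Let $Y\subset Z$ be an invariant open set that meets every orbit. Then each compact subset of $Z$ is carried into $Y$ by $h_t$ for all small $t$, and $Y\hookrightarrow Z$ is an equivalence.
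\end{lemma}
\begin{proof}
The open sets $h_t^{-1}(Y)$ cover $Z$ and increase as $t$ decreases, which gives the first claim. Hence $h_t$ deforms any map $(D^n,\partial D^n)\to(Z,Y)$, through maps of pairs, to a map into $Y$.
\end{proof}

\begin{definition}
A class in $H^n(E)$, $n\geq1$, is \emph{cospherical} if it is pulled back along a map $E\to S^n$. Every class of degree 1 is cospherical. A map $f:E\to Y$ of path-connected spaces, with homotopy fiber $Z$, is \emph{cospherical} if $H_*(Z)$ is free of finite total rank and the ring $H^*(Z)$ is generated by restrictions of cospherical classes on $E$. We call such classes \emph{generators for $f$}, and we write $P_f(t)$ for the Poincar\'e polynomial of $Z$.
\end{definition}

\begin{lemma}\label{L:cosph}
Let $f:E\to Y$ be cospherical, with $P_f=\sum b_nt^n$.
\begin{itemize}
\item[(a)] Any homogeneous classes that restrict to a basis of $H^*(Z)$ form a basis of $H^*(E)$ over $H^*(Y)$.
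\item[(b)] $\Sigma^\infty E_+\simeq\bigvee_n(\Sigma^n\Sigma^\infty Y_+)^{\vee b_n}$. Hence $H_*(E)\cong H_*(Y)\otimes H_*(Z)$.
\item[(c)] If $f':Y\to Y'$ is cospherical, then so is $f'f$, and $P_{f'f}=P_{f'}P_f$. Generators for $f$, together with pullbacks of generators for $f'$, are generators for $f'f$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the Leray--Hirsch theorem.

For (b), the image of stable cohomotopy in $H^*(E)$ is a subring containing the cospherical classes. So there are finitely many stable maps $u_\nu:\Sigma^\infty E_+\to S^{n_\nu}$ whose classes restrict to a basis of $H^*(Z)$. Composing the diagonal of $E$ with the maps $f\wedge u_\nu$ gives a map $\Sigma^\infty E_+\to\bigvee_\nu\Sigma^{n_\nu}\Sigma^\infty Y_+$. In cohomology with coefficients in any field, it induces the Leray--Hirsch isomorphism. It is therefore an integral homology isomorphism of connective spectra, and so an equivalence.

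For (c), the homotopy fiber of $f'f$ maps to that of $f'$ with homotopy fiber $Z$. This map is cospherical, by restriction of the generators for $f$. Apply (a) and (b) to it.
\end{proof}

\section{Complexes of spheres and balls}\label{S:complexes}
Fix $\ell\in\Emb_L(N)$. We first treat all spheres that split $\ell$ (Lemma \ref{L:spheres}), and then those that cut off one summand (Proposition \ref{P:balls}). The vertices of our complexes are actual submanifolds, and the sets of vertices carry no topology.

Call a smooth sphere in $N-\ell$ \emph{essential} if part of $\ell$ lies on each side of it. Let $\cS(\ell)$ be the simplicial complex whose simplices are finite sets of pairwise disjoint essential spheres.

\begin{lemma}\label{L:spheres}
If $k\geq2$, then $\cS(\ell)$ is contractible.
\end{lemma}
\begin{proof}
The complex is nonempty. Let $Q$ be a finite subcomplex, and choose an essential sphere $S_0$ transverse to all its vertices. We show that $Q\hookrightarrow\cS(\ell)$ is nullhomotopic, by induction on the total number of circles in which the vertices meet $S_0$. If there are none, then $Q$ lies in the star of $S_0$.

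Otherwise, among all disks in $S_0$ bounded by these circles, choose one $\Delta$ that is minimal under inclusion. Say $\partial\Delta$ lies in the vertex $S$. By minimality, $\inte\Delta$ misses $S$. A neighbor of $S$ in $Q$ misses $\partial\Delta$, so by minimality it misses $\Delta$.

A thin regular neighborhood of $S\cup\Delta$ is bounded by a parallel copy of $S$ and two further spheres $S'$ and $S''$. These two miss $\ell$, $S$, and the neighbors of $S$ in $Q$. They may be taken transverse to $S_0$, meeting it only in parallel copies of the circles of $S\cap S_0$ other than $\partial\Delta$. Some arc with endpoints on $\ell$ crosses $S$ an odd number of times, and hence crosses $S'\cup S''$ an odd number of times. So one of the two spheres, say $S'$, is essential.

The simplicial map $Q\to\cS(\ell)$ that replaces $S$ by $S'$ is contiguous to the inclusion. The induction hypothesis applies to its image.
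\end{proof}

Let $\cD$ be the complex whose vertices are pairs $(i,D)$, with $i\in K$ and $D\subset N$ a ball. A finite set of vertices is a simplex if balls with different labels are disjoint and, of any two balls with the same label, one lies in the interior of the other. Let $\cD(\ell)$ be the full subcomplex on the pairs $(i,D)$ for which $\ell_i\subset\inte D$ and $D$ misses the other summands.

\begin{proposition}\label{P:balls}
The complex $\cD(\ell)$ is contractible if $N=\R^3$ and $k\geq1$, or if $N=S^3$ and $k\geq2$.
\end{proposition}
\begin{proof}
We use induction on $k$. If $N=\R^3$ and $k=1$, then every finite subcomplex lies in the star of a large ball.

\textbf{Case 1: $N=\R^3$ and $k\geq2$, or $N=S^3$ and $k\geq3$.} Two balls of $\cD(\ell)$ cannot cover $N$. So if their boundaries are disjoint, the balls are nested or disjoint, according as their labels agree or differ. Thus $(i,D)\mapsto\partial D$ identifies $\cD(\ell)$ with a full subcomplex of $\cS(\ell)$. By Lemma \ref{L:spheres}, it suffices to verify the hypothesis of Lemma \ref{L:link}.

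Let $\beta$ be a simplex of $\cS(\ell)$ with no vertex in $\cD(\ell)$. Each summand is irreducible, so it lies on one side of each sphere. Hence every ball bounded by a vertex of $\beta$ contains at least two summands. Choose a minimal such ball $D$. Its interior contains no vertex of $\beta$, and $\ell\cap D=\ell_T$ with $2\leq|T|<k$.

A ball belonging to $G_\beta$ can contain neither $D$ nor $N-D$. So it lies in $\inte D$ or misses $D$. Thus $G_\beta$ is the join of its subcomplexes on these two kinds of balls. The first subcomplex is the whole complex $\cD(\ell_T)$ for the link $\ell_T$ in $\inte D\cong\R^3$. It is contractible by induction, and hence so is $G_\beta$.

\textbf{Case 2: $N=S^3$ and $k=2$.} The full subcomplex $Y\subset\cD(\ell)$ on the vertices labeled 1 is isomorphic to $\cS(\ell)$, so it is contractible. Let $\beta$ be a simplex whose labels are all 2, and let $D$ be its largest ball. Then $G_\beta$ is the complex $\cD(\ell_1)$ for $\ell_1$ in $S^3-D\cong\R^3$, which is contractible. Apply Lemma \ref{L:link}.
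\end{proof}

\section{Homotopy types of spaces of split links}\label{S:recursion}
We now prove Theorem \ref{T:main}(A), for both choices of $N$ and with or without framings. We identify the sets $U_A$ first, and then their union. Assume $k\geq2$.

Let $\E_i^0\subset\E_{L_i}$ be the subspace where $x_i=0$. Its inclusion is an equivalence. For $A\subset K$, put
\[
X_A:=\bigl\{(\ell',x):\ell'\in\Emb_{L_{K-A}}(N),\ x\in\Conf(A,N-\ell')\bigr\}\x\prod_{i\in A}\E_i^0 .
\]

\begin{proposition}\label{P:UA}
The map $U_A\to X_A$ that records $\ell_{K-A}$, and for each $i\in A$ the point $x_i$ and the link $\exp_{x_i}^{-1}(\ell_i)$, is an equivalence.
\end{proposition}
\begin{proof}
By ($\ast$), it is a homeomorphism onto the open subset defined by the conditions of Definition \ref{D:small}. Under it, $h_t^A$ corresponds to scaling the factors $\E_i^0$ by $t$. This scaling is defined on all of $X_A$, and it carries each point into the image of $U_A$ for small $t$. Apply Lemma \ref{L:shrink}.
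\end{proof}

\begin{theorem}\label{T:cover}
The inclusion of $U:=U_1\cup\dots\cup U_k$ in $\Emb_L(N)$ is an equivalence. Hence
\[
\Emb_L(N)\simeq\hocolim_{\varnothing\neq A\subset K}U_A .
\]
For framed links in $S^3$, the same holds after taking quotients by $SO_4$.
\end{theorem}
\begin{proof}
For a simplex $\sigma$ of $\cD$ with set of labels $A$, define open sets $W_\sigma\subset W'_\sigma\subset V_\sigma$ by
\begin{align*}
V_\sigma&=\{\ell\in\Emb_L(N):\sigma\text{ is a simplex of }\cD(\ell)\},\\
W'_\sigma&=\{\ell\in V_\sigma:B_i\subset\inte D\text{ for all }(i,D)\in\sigma\},\\
W_\sigma&=W'_\sigma\cap U_A .
\end{align*}
Order the simplices by reverse inclusion. There is a commutative square
\[
\begin{array}{ccc}
\hocolim_\sigma W_\sigma&\longrightarrow&\hocolim_\sigma V_\sigma\\
\downarrow&&\downarrow\\
U&\longrightarrow&\Emb_L(N).
\end{array}
\]
The right map is an equivalence by Proposition \ref{P:balls} and Lemma \ref{L:cover}. We show that the left and top maps are equivalences too.

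\emph{The left map.} Fix $\ell\in U$. The simplices $\sigma$ with $\ell\in W_\sigma$ form a full subcomplex of $\cD$. Let $Q$ be a finite subcomplex of it. For each $i$ with $\ell\in U_i$, let $B_i^\epsilon$ be the metric ball of radius $r_i+\epsilon$ about $x_i$. For small $\epsilon>0$, the pairs $(i,B_i^\epsilon)$ form a simplex $\tau$ with $\ell\in W_\tau$, and $B_i^\epsilon\subset\inte D$ for every vertex $(i,D)$ of $Q$. The map $(i,D)\mapsto(i,B_i^\epsilon)$ is then contiguous to the inclusion of $Q$, and its image lies in $\tau$. So the full subcomplex is contractible, and Lemma \ref{L:cover} applies.

\emph{The top map.} It suffices to show that each inclusion $W_\sigma\hookrightarrow V_\sigma$ is an equivalence. Lemma \ref{L:shrink}, applied to $h_t^A$, shows that $W_\sigma\hookrightarrow W'_\sigma$ is one.

For $i\in A$, let $D_i$ be the smallest ball of $\sigma$ with label $i$. Define $Y_i'\subset Y_i\subset\Emb_{L_i}(N)$ by the conditions $B_i\subset\inte D_i$ and $\ell_i\subset\inte D_i$ respectively. Let $Y$ be the space of links in $\Emb_{L_{K-A}}(N)$ that miss all the balls of $\sigma$. By ($\ast$),
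\[
W'_\sigma=Y\x\prod_{i\in A}Y_i'\qquad\text{and}\qquad V_\sigma=Y\x\prod_{i\in A}Y_i .
\]
The basepoint makes both $Y_i$ and $Y_i'$ into fiber bundles over $\inte D_i$. For $Y_i$ this is isotopy extension. The bundle $Y_i'$ is trivialized by $\exp_{x_i}^{-1}$ followed by division by the distance $d(x_i,\partial D_i)$.

Over a point $x$, the fiber of $Y_i$ consists of the links in $\inte D_i$ of type $L_i$ based at $x$. The fiber of $Y_i'$ consists of those lying in the open metric ball $O$ of radius $d(x,\partial D_i)$ about $x$. Both $O$ and $\inte D_i$ are diffeomorphic to $\R^3$. So the inclusion $O\hookrightarrow\inte D_i$ is isotopic to a diffeomorphism, through embeddings fixing $x$. The inclusion of fibers is therefore homotopic to a homeomorphism. Hence $Y_i'\hookrightarrow Y_i$ is an equivalence, and so is $W'_\sigma\hookrightarrow V_\sigma$.

This proves the first statement. The second follows by applying Lemma \ref{L:cover} to the sets $U_A\subset U$. For framed links in $S^3$, the point $x_1$ and the frame of the link there give an equivariant map $\tL_F\to SO_4$. So $\tL_F\cong SO_4\x\tL_F/SO_4$, compatibly with the invariant subsets $U_A$. The last statement follows.
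\end{proof}

\begin{example}
For $k=2$ and $N=\R^3$, take homotopy fibers over $\E_{L_1}\x\E_{L_2}$. The theorem shows that $\cH_L$ is the homotopy pushout of $\R^3-L_1\leftarrow S^2\to\R^3-L_2$, where $S^2$ is the sphere at infinity. Thus $\cH_L$ is a connected sum of the two link complements.
\end{example}

\section{Cohomology of spaces of split links in 3-space}\label{S:R3}
In this section $N=\R^3$. We compute the cohomology contributed by each $X_A$ in Section \ref{S:Gauss}, assemble the results in Section \ref{S:idem}, and determine products in Section \ref{S:ring}.

Let $\Pi=\prod_i\E_{L_i}$. By translating the factors $\E_i^0$ to the points $x_i$, we regard $X_A$ as an open subset of $\Pi$. It consists of the tuples in which $\ell_{K-A}\in\E_{L_{K-A}}$ and the points $x_i$, $i\in A$, are distinct and miss $\ell_{K-A}$. So the summands indexed by $A$ may cross the others, and only their basepoints are constrained. The key observation is that
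\begin{equation}\label{E:chain}
U_A\subset\E_L=X_\varnothing\subset X_A\subset X_{A'}\qquad\text{for }A\subset A'.
\end{equation}
By Proposition \ref{P:UA}, $U_A$ is therefore a homotopy retract of $\E_L$.

Let $\overline\Pi\subset\Pi$ be the subspace where all $x_i=0$ and all $r_i=1$. Translating and rescaling each summand defines an equivalence $\Pi\to\overline\Pi$. For an open set $Y\subset\Pi$, let $Y^\flat$ be the pullback to $Y$ of the based path fibration of $\overline\Pi$. This is a model for the homotopy fiber of $Y\hookrightarrow\Pi$, and we take $\cH_L=\E_L^\flat$. The operation $\flat$ preserves unions and intersections, and it preserves inclusions that are equivalences. The maps $h_t^A$ cover the identity of $\overline\Pi$, so they act on $X_A^\flat$.

\subsection{Gauss classes}\label{S:Gauss}
Let $p,q:Y\to\R^3$ be maps that are nowhere equal. Write $[p,q]\in H^2(Y)$ for the pullback of the orientation class of $S^2$ along $(p-q)/|p-q|$. We have $[q,p]=-[p,q]$. For three maps that are pairwise nowhere equal, the Arnold relation in $H^*(\Conf(3,\R^3))$ \cite{Co} gives
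\begin{equation}\label{E:Arnold}
[p,z]\,[q,z]=[p,q]\,\bigl([q,z]-[p,z]\bigr).
\end{equation}

Let $\theta$ generate $H^1(S^1)$. For $a\not\subset L_j$, define $\omega_{aj}\in H^2(\E_L)$ and $\alpha_{aj}\in H^1(\E_L)$ by
\[
g_{aj}:=[\ell^a(s),x_j]=\omega_{aj}+\alpha_{aj}\theta\ \in H^2(\E_L\x S^1).
\]
We call $\omega_{aj}$ and $\alpha_{aj}$ the \emph{Gauss classes}. They are cospherical. The same formula defines them on $X_A$ when $a\subset L_{K-A}$. The class $\omega_{ij}:=\omega_{o_ij}=[x_i,x_j]$ is defined on every $X_A$.

For $T\subset K$, put $m_T=\sum_{i\in T}m_i$, and define
\[
y_T=m_Tt+(m_T-|T|)t^2,\qquad\Phi_n(y)=\prod_{j=1}^{n-1}(1+y+jt^2).
\]
Empty products equal 1. Note that $y_T=\sum_{i\in T}y_{\{i\}}$.

\begin{lemma}\label{L:XA}
Let $A\neq\varnothing$ and $T=K-A$. Suppose that $\E_{L_T}\to\prod_{i\in T}\E_{L_i}$ is cospherical, with the Gauss classes as generators and with polynomial $\Phi_{|T|}(y_T)$. Then $X_A\to\overline\Pi$ is cospherical, with the Gauss classes defined on $X_A$ as generators and with polynomial $\Phi_k(y_T)$. If $A=\{n\}$, then $H^*(X_A^\flat)$ is free over $H^*(\cH_{L_T})$ on the classes $1$, $\alpha_{an}$, $\omega_{an}$ for $a\subset L_T$.
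\end{lemma}
\begin{proof}
Forget the points $x_n$, $n\in A$, one at a time. This factors $X_A\to\E_{L_T}\x\prod_{i\in A}\E_i^0$ as a tower of fiber bundles. At the stage that forgets $x_n$, the fiber is the complement in $\R^3$ of $\ell_T$ and $p$ remaining points $x_i$, where $0\leq p<|A|$.

The Gauss map realizes Alexander duality. So the cohomology of this fiber has a basis consisting of $1$, the classes $\alpha_{an}$ and $\omega_{an}$ for $a\subset L_T$, and the $p$ classes $\omega_{in}$. The stage is thus cospherical, with polynomial
\[
1+m_Tt+(m_T+p)t^2=1+y_T+(|T|+p)t^2 .
\]
Multiplying $\Phi_{|T|}(y_T)$ by these factors gives $\Phi_k(y_T)$. This includes the case $T=\varnothing$, where the factor with $p=0$ is 1. Both claims now follow from Lemma \ref{L:cosph}.
\end{proof}

\subsection{Idempotents and homology}\label{S:idem}
Let $k\geq2$ and $M=H_*(\cH_L)$. The inclusions \eqref{E:chain} induce maps
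\[
H_*(U_A^\flat)\xrightarrow{\ \iota_A\ }M\xrightarrow{\ q_A\ }H_*(X_A^\flat)
\]
whose composite is an isomorphism. Thus $e_A:=\iota_A(q_A\iota_A)^{-1}q_A$ is an idempotent on $M$. Its image is that of $\iota_A$, and $q_Ae_A=q_A$. Write $e_i=e_{\{i\}}$.

\begin{proposition}\label{P:idem}
We have $e_Ae_{A'}=e_{A\cup A'}$ for all $A,A'\subset K$, and
\begin{equation}\label{E:idem}
\sum_{A\subset K}(-1)^{|A|}e_A=\prod_{i=1}^k(1-e_i)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $z$ be a cycle in $U_{A'}^\flat$. It is homologous in $X_A^\flat$ to $h_t^Az$, which lies in $U_A^\flat$ for small $t$ by Lemma \ref{L:shrink}. So $h_t^Az$ represents $e_A[z]$.

We claim that $h_t^Az$ lies in $U_{A\cup A'}^\flat$ for small $t$. Let $j\in A'-A$. For $i\notin A$, the condition in Definition \ref{D:small} comparing $\ell_j$ with $\ell_i$ is unaffected by $h_t^A$. For $i\in A$, the point $x_i$ lies outside $B_j$ throughout the compact support of $z$. So the shrunken ball $B_i$ misses $B_j$ for all small $t$. This proves the claim.

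It follows that $e_Ae_{A'}=e_{A\cup A'}e_Ae_{A'}$. Since $q_{A\cup A'}$ factors through each of $q_A$ and $q_{A'}$, we have $q_{A\cup A'}e_Ae_{A'}=q_{A\cup A'}$. Hence $e_Ae_{A'}=e_{A\cup A'}$.

The $e_i$ are therefore commuting idempotents. So $M=\bigoplus_{T\subset K}M_T$, where $e_i$ acts on $M_T$ by 1 for $i\in T$ and by 0 otherwise. The map $\iota_A$ identifies $H_*(U_A^\flat)$ with $\bigoplus_{T\supset A}M_T$, compatibly with the inclusions among the $U_A$.

Consider the Mayer--Vietoris spectral sequence of the open cover of $U^\flat$ by the $U_i^\flat$. By Theorem \ref{T:cover}, it converges to $M$. As a chain complex, its $E^1$ page is
\[
\bigoplus_{T\neq\varnothing}M_T\otimes C_*(\Delta^T),
\]
where $C_*(\Delta^T)$ is the simplicial chain complex of the simplex with vertex set $T$. So $E^2$ is concentrated in the zeroth column. Hence $M=\sum_ie_iM$, and $\prod_i(1-e_i)$ vanishes on each term of this sum.
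\end{proof}

\begin{theorem}\label{T:R3}
For every link $L$, the map $\E_L\to\prod_i\E_{L_i}$ is cospherical, with the Gauss classes as generators. Its polynomial is
\[
\Phi_k(y_K)=\prod_{j=1}^{k-1}\bigl(1+mt+(m-j)t^2\bigr).
\]
\end{theorem}
\begin{proof}
We use induction on $k$. For $k\leq1$ the map is the identity. For $k\geq2$, the induction hypothesis makes Lemma \ref{L:XA} available for every $A\neq\varnothing$.

By \eqref{E:idem}, the identity of $M$ is a signed sum of the $e_A$ with $A\neq\varnothing$. Each of these factors through some $q_{\{i\}}$. So $M\to\bigoplus_iH_*(X_{\{i\}}^\flat)$ is a split injection, and $M$ is free of finite rank. Dually, $\bigoplus_iH^*(X_{\{i\}}^\flat)\to H^*(\cH_L)$ is onto. Hence the Gauss classes generate $H^*(\cH_L)$.

Let $P$ be the Poincar\'e polynomial of $M$. The trace of an idempotent is the rank of its image, so taking traces in \eqref{E:idem} degree by degree gives
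\[
P+\sum_{A\neq\varnothing}(-1)^{|A|}\Phi_k(y_{K-A})=0 .
\]
On the other hand, $\sum_{A\subset K}(-1)^{|A|}\Phi_k(y_{K-A})$ is a $k$-fold finite difference of $\Phi_k$, with steps $y_{\{1\}},\dots,y_{\{k\}}$. It vanishes because $\Phi_k$ has degree $k-1$ in $y$. Therefore $P=\Phi_k(y_K)$. Replacing $j$ by $k-j$ gives the stated product.
\end{proof}

\subsection{The cohomology ring}\label{S:ring}
Let $F$ be a framed link, and let $R=H^*(\prod_i\E_{F_i})$. We work on $\E_F\x S^1\x S^1$, with circle coordinates $s,s'$ and generators $\theta,\theta'$. A prime indicates use of the second circle, so $g'_{bj}=\omega_{bj}+\alpha_{bj}\theta'$. For $a\subset F_i$ and $j\neq i$, put
\[
\xi_{aj}=g_{aj}-\omega_{ij}.
\]
For $a\subset F_i$ and $b\subset F_j$, put
\[
G_{ab}=\begin{cases}\omega_{ij}+\xi_{aj}-\xi'_{bi}&\text{if }i\neq j,\\ {[\ell^a(s),\ell^b(s')]}&\text{if }i=j.\end{cases}
\]
When $a=b$, the point $\ell^b(s')$ is pushed off the link along the framing. The pushoff distance is any sufficiently small continuous positive function of $\ell$, and the class does not depend on it. If $i=j$, then $G_{ab}$ depends only on the summand $\ell_i$, so its coefficients lie in $R$.

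\begin{theorem}\label{T:ring}
As a graded-commutative $R$-algebra, $H^*(\E_F)$ is generated by the classes $\alpha_{aj}$ and $\omega_{aj}$ for $a\not\subset F_j$. A complete set of relations is given by the coefficients of $1,\theta,\theta',\theta\theta'$ in
\begin{align}
\omega_{ij}&=-\omega_{ji}&&(i\neq j),\tag{R1}\\
\xi_{aj}\,\xi'_{bi}&=0&&(a\subset F_i,\ b\subset F_j,\ i\neq j),\tag{R2}\\
g_{al}\,g'_{bl}&=G_{ab}\,(g'_{bl}-g_{al})&&(a,b\not\subset F_l,\text{ possibly }a=b).\tag{R3}
\end{align}
\end{theorem}
\begin{proof}
\textbf{Step 1: the relations hold.} Relation (R1) is clear. Let $a\subset F_i$ and $b\subset F_j$ with $i\neq j$. On $U_i$ we can slide $\ell^a(s)$ to $x_i$ along a segment in $B_i$, which misses $\ell_j$. So on $U_i\x S^1\x S^1$,
\begin{equation}\label{E:onUi}
\xi_{aj}=0\qquad\text{and}\qquad[\ell^a(s),\ell^b(s')]=-g'_{bi}=\omega_{ij}-\xi'_{bi}.
\end{equation}
Thus (R2) and the identity $G_{ab}=[\ell^a(s),\ell^b(s')]$ hold over $U_i$. By symmetry they hold over $U_j$.

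Both identities are pulled back from the space of $F_i\sqcup F_j$, so to prove them we may assume $K=\{i,j\}$. The restriction $H^*(U_i)\to H^*(U_K)$ is onto, because the composite $U_K\subset U_i\subset X_K$ is an equivalence. By Theorem \ref{T:cover} and the Mayer--Vietoris sequence, $H^*(\E_F)$ then injects into $H^*(U_i)\oplus H^*(U_j)$. So both identities hold over $\E_F$.

Now (R3) is \eqref{E:Arnold} for the points $\ell^a(s)$, $\ell^b(s')$, and $x_l$. When $a=b$, we take the pushoff so close that it does not sweep across $x_l$.

\textbf{Step 2: reduction to the fiber.} Let $\cA_F$ be the $R$-algebra with the stated presentation, and let $\bA_F=\cA_F/R^{>0}\cA_F$. Step 1 and Theorem \ref{T:R3} give a surjection $\varphi:\bA_F\to H^*(\cH_F)$. It suffices to show that $\varphi$ is injective. Indeed, homogeneous lifts of a basis of $\bA_F$ span $\cA_F$ over $R$, by induction on degree. By Lemma \ref{L:cosph}(a), they then map to an $R$-basis of $H^*(\E_F)$.

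We prove injectivity by induction on $k$. For $k=1$, both rings are $\Z$. For $k\geq2$ and $n\in K$, consider the substitution $\epsilon_n$ given by
\[
\omega_{aj}\mapsto\omega_{nj},\qquad\alpha_{aj}\mapsto0\qquad\text{for }a\subset F_n,
\]
which fixes all other generators. We check that it respects the relations. It fixes (R1), and it fixes or annihilates (R2). It fixes (R3) if neither $a$ nor $b$ lies in $F_n$. If only $a$ does, it turns (R3) into the relation for $(o_n,b)$ with $\theta$ set to zero, and similarly if only $b$ does. If both do, it turns (R3) into $\omega_{nl}^2=0$, which is the constant coefficient of (R3) for $a=b=o_n$. So the $\epsilon_n$ are commuting idempotent ring endomorphisms of $\bA_F$.

\textbf{Step 3: $\ker\varphi\subset\ker\epsilon_n$.} Let $\varphi_n$ be $\varphi$ followed by restriction to $U_n^\flat$. By \eqref{E:onUi}, $\varphi_n\epsilon_n=\varphi_n$. So it is enough to show that $\varphi_n$ is injective on the subring $\epsilon_n\bA_F$.

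By (R1), this subring is generated by the image of $\bA_{F_{K-\{n\}}}$ and the classes $\alpha_{an},\omega_{an}$. Relation (R3) with $l=n$ writes any product of two of the latter classes as a linear combination of them over $\bA_{F_{K-\{n\}}}$. So $\epsilon_n\bA_F$ is a quotient of the free $\bA_{F_{K-\{n\}}}$-module on $1$ and the $\alpha_{an},\omega_{an}$. By the induction hypothesis and Lemma \ref{L:XA}, this free module maps isomorphically onto $H^*(X_{\{n\}}^\flat)\cong H^*(U_n^\flat)$. Hence $\varphi_n$ is injective on $\epsilon_n\bA_F$.

\textbf{Step 4: $\prod_n(1-\epsilon_n)=0$.} For $a\subset F_i$, call each of the two coefficients of $\xi_{aj}$ an \emph{arrow} $i\to j$. The arrows and the $\omega_{ij}$ generate $\bA_F$. The map $\epsilon_n$ annihilates the arrows starting at $n$ and fixes the rest of these generators. So $\prod_n(1-\epsilon_n)$ annihilates a monomial unless it contains an arrow starting at every $n\in K$. Such a monomial contains a directed cycle through distinct vertices. We show that the product of the arrows in such a cycle is zero.

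A cycle of length two vanishes by (R2). Let $a\subset F_i$ and $b\subset F_j$, with $i,j,l$ distinct. Applying $(1-\epsilon_i)(1-\epsilon_j)$ to (R3) and rearranging gives
\begin{equation}\label{E:BL}
\xi_{aj}\,\xi'_{bl}=\xi_{al}\,(\xi'_{bl}-\xi'_{bi}).
\end{equation}
So the product of an arrow $i\to j$ and an arrow $j\to l$ is a multiple of an arrow $i\to l$. A cycle of length at least three is therefore a multiple of a shorter cycle, and it vanishes by induction on the length.

Finally, if $\varphi(z)=0$, then Steps 3 and 4 give $z=\prod_n(1-\epsilon_n)z=0$.
\end{proof}

\begin{example}[The unlink]
The space of the unframed unknot in $\R^3$ is equivalent to $SO_3$ \cite{Ha83}. So if $L$ is the unframed $k$-component unlink, then $H_*(\E_L)$ is the tensor product of $H_*((SO_3)^k)$ with a free abelian group whose Poincar\'e polynomial is
\[
\prod_{j=1}^{k-1}(1+kt+jt^2).
\]
For $k=3$ this is $1+6t+12t^2+9t^3+2t^4$. Deleting the terms $jt^2$ from the factors leaves $(1+kt)^{k-1}$, the Poincar\'e polynomial of the pure motion group \cite{JMM}. Relations (R2) and \eqref{E:BL} become the Brownstein--Lee relations established there.
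\end{example}

\section{Cohomology of spaces of split framed links in the 3-sphere}\label{S:S3}
We now deduce Theorem \ref{T:main}(B). We regard a link in $\R^3$ as a link in $S^3$ together with a point of its complement, and then remove the contribution of that point.

Let $\mathcal N_F$ be the quotient of $\tL_F$ by left translations, and identify $\R^3$ with $S^3-\{1\}$. The assignment $(\ell,p)\mapsto p^{-1}\ell$ identifies $\{(\ell,p):\ell\in\tL_F,\ p\in S^3-\ell\}/S^3$ with $\E_F$. So the natural map $\pi_F:\E_F\to\mathcal N_F$ is a fiber bundle with fiber $C_F$. It has a section, in which $p$ is obtained by pushing $x_1$ a short distance along the framing. A suitable distance exists locally, and a partition of unity makes it a continuous function on $\mathcal N_F$.

\begin{lemma}\label{L:pi}
For any framed link $F$ with $m\geq1$ components, $\pi_F$ is cospherical, with polynomial $1+mt+(m-1)t^2$.
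\end{lemma}
\begin{proof}
By Alexander duality, $C_F$ has free homology with this Poincar\'e polynomial. The monodromy fixes the classes of the oriented meridians, so it is trivial on $H^1(C_F)$. The section forces the transgression $H^1(C_F)\to H^2(\mathcal N_F)$ to vanish. Hence every class of degree 1 extends to $\E_F$.

For $a\neq o_1$, consider the cospherical class $[\ell^a(1),x_1]\in H^2(\E_F)$. Fix $\ell\in\tL_F$, and put $u=\ell^a(1)$ and $v=x_1$. On the fiber over $\ell$, this class is pulled back from a generator of $H^2(\Conf(2,\R^3))$ along
\[
S^3-\ell\hookrightarrow S^3-\{u,v\}\to\Conf(2,\R^3),\qquad p\mapsto(p^{-1}u,p^{-1}v).
\]
The second map is the inclusion of a fiber of the bundle
\[
\Conf(2,\R^3)\cong\Conf(3,S^3)/S^3\to\Conf(2,S^3)/S^3\cong\R^3,
\]
so it is an equivalence. Our class is thus Alexander dual to $\pm([u]-[v])\in\widetilde H_0(\ell)$. As $a$ varies, these classes form a basis of $H^2(C_F)$.
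\end{proof}

We next define $\Psi$ precisely. Let $\phi_i(\ell)\in SO_3$ be the positive orthonormal frame of $T_{x_i}S^3=\R^3$ determined by the tangent vector and the framing at $x_i$. The rotation $x\mapsto uxv^{-1}$ multiplies every $\phi_i$ on the left by $\mathrm{Ad}_v$. So the formula
\[
\Psi(\ell)=\bigl((\phi_1^{-1}\phi_i)_{i=2}^k,\ (\ell_i)_{i=1}^k\bigr)
\]
defines a map $\tL_F/SO_4\to Y_F$.

\begin{theorem}\label{T:sphere}
For $k\geq2$, the map $\Psi$ is cospherical, with polynomial $Q_F(t)$. Hence Theorem \ref{T:main}(B) holds.
\end{theorem}
\begin{proof}
Restriction to the summands gives a commutative square
\[
\begin{array}{ccc}
\E_F&\longrightarrow&\prod_i\E_{F_i}\\[2pt]
{\scriptstyle\pi_F}\downarrow\phantom{\scriptstyle\pi_F}&&\downarrow\\[2pt]
\mathcal N_F&\overset{\rho}{\longrightarrow}&\prod_i\mathcal N_{F_i}.
\end{array}
\]
By Theorem \ref{T:R3} and Lemmas \ref{L:pi} and \ref{L:cosph}(c), the composite $\rho\pi_F$ is cospherical, with polynomial
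\[
\prod_{i=1}^k\bigl(1+m_it+(m_i-1)t^2\bigr)\prod_{j=1}^{k-1}\bigl(1+mt+(m-j)t^2\bigr).
\]
The section of $\pi_F$ makes $\mathcal N_F$ a retract of $\E_F$ over $\prod_i\mathcal N_{F_i}$. So the homotopy fiber of $\rho$ is a retract of that of $\rho\pi_F$, and its homology is free of finite rank. Pulling back generators for $\rho\pi_F$ along the section gives generators for $\rho$. Thus $\rho$ is cospherical. By Lemma \ref{L:cosph}(c), $P_\rho=P_{\rho\pi_F}/P_{\pi_F}$. Dividing by $P_{\pi_F}$ removes the factor with $j=1$, so $P_\rho=Q_F$.

The frame $\phi_1$ gives a homeomorphism $\mathcal N_F\cong SO_3\x\tL_F/SO_4$. Likewise $\phi_i$ gives $\mathcal N_{F_i}\cong SO_3\x\tL_{F_i}/SO_4$. Use the coordinates $(\phi_1,\phi_1^{-1}\phi_2,\dots,\phi_1^{-1}\phi_k)$ on $(SO_3)^k$. Then $\rho$ becomes $\mathrm{id}_{SO_3}\x\Psi$. Restricting generators to the slice $\phi_1=1$ shows that $\Psi$ is cospherical, with the same polynomial. The remaining assertions of Theorem \ref{T:main}(B) are Lemma \ref{L:cosph}(a) and (b).
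\end{proof}

\begin{example}
For $k=2$, $Q_F$ is the Poincar\'e polynomial of $C_{F_1}\x C_{F_2}$, in agreement with the bundle in \cite[Proposition 7.2]{HK}. For the two-component unlink we recover the homology of $S^1\x SO_3\x S^1$, the homotopy type found there.
\end{example}

\section{Table summarizing examples}\label{S:table}
By \cite{HK}, the space $\tL_J/SO_4$ is contractible if $J$ is an unknot. It is equivalent to $S^1$ for a torus knot, to $(S^1)^2$ for the Hopf link, and to $(S^1)^{2n}$ for an $n$-component hyperbolic link. If every summand of $F$ is of one of these types, then $Y_F\simeq(SO_3)^{k-1}\x(S^1)^d$ for some $d$. Theorem \ref{T:main} then gives all the integral homology groups of $\tL_F/SO_4$. All torsion has order 2, and the rational Poincar\'e polynomial is $(1+t^3)^{k-1}(1+t)^dQ_F(t)$.

\begin{table}[h]
\caption{Data determining $H_*(\tL_F/SO_4)$ for some split links}
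\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{4.8cm}|c|c|c|l|}
\hline
summands of $F$&$k$&$m$&$d$&$Q_F(t)$\\ \hline\hline
$k$ unknots&$k$&$k$&$0$&$(1+t)^k\prod_{j=1}^{k-2}(1+kt+jt^2)$\\ \hline
three trefoils&$3$&$3$&$3$&$(1+t)^3(1+3t+t^2)$\\ \hline
Hopf link, two unknots&$3$&$4$&$2$&$(1+t)^4(1+4t+2t^2)$\\ \hline
Borromean rings, Whitehead link, figure-eight knot, unknot&$4$&$7$&$12$&$(1+t)^5(1+2t)(1+7t+5t^2)(1+7t+4t^2)$\\ \hline
\end{tabular}
\end{table}

\end{document}
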